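\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\large Partially hyperbolic geodesic flows from a pointwise curvature bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Carneiro and Pujals that every compact locally symmetric space of nonconstant negative curvature carries an open set of metrics whose geodesic flows are partially hyperbolic and not Anosov. The deformation is a radial conformal change around a closed geodesic. Partial hyperbolicity follows from a single sum of squares, valid along all geodesics at all times. We also prove directly that all these flows are transitive.
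\end{abstract}

\tableofcontents

\section{Introduction}

Geodesic flows in negative curvature are the classical source of uniformly hyperbolic dynamics \cite{An}. Partial hyperbolicity \cite{BP} asks for less: between a contracted and an expanded subbundle there may be a central one, on which the derivative acts more weakly. Following Ma\~n\'e \cite{Ma}, one can obtain such a system from an Anosov system with strong and weak directions, by spoiling the weak ones near a periodic orbit.

This is harder to do with a geodesic flow, since changing the metric near a closed geodesic affects the passing geodesics of every direction. Carneiro and Pujals showed that it can be done. The following is the main theorem of \cite{CP1} (Theorem B there). Manifolds are connected and without boundary, and metrics are $C^\infty$.

\begin{thmA}[Carneiro--Pujals]
Let $(M,g)$ be a compact locally symmetric space of nonconstant negative curvature. Then $M$ carries a nonempty $C^2$-open set of metrics with partially hyperbolic, non-Anosov geodesic flows. Some of the partially hyperbolic metrics constructed lie on the $C^2$-boundary of the set of Anosov metrics, and all of those have transitive geodesic flows.
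\end{thmA}

We obtain it from a more precise statement.

\begin{thmB}
For $(M,g)$ as above, every $C^1$-neighborhood of $g$ contains a $C^2$-open set $\mathcal U$ of metrics such that:
\begin{itemize}
\item[i.] every metric in the $C^2$-closure of $\mathcal U$ has a partially hyperbolic geodesic flow;
\item[ii.] $\mathcal U$ contains a path from $g$ to a metric with conjugate points;
\item[iii.] every metric in the $C^2$-closure of $\mathcal U$ has a transitive geodesic flow.
\end{itemize}
\end{thmB}

This also recovers the main example of de Jesus, Pi\~neyr\'ua and Roma\~na \cite{JPR2}, which answered a question in \cite{CP1}:

\begin{corC}
There is a nonempty $C^2$-open set of metrics on $M$ with conjugate points and with transitive, partially hyperbolic geodesic flows.
\end{corC}

\begin{remark}
The proof makes no distinction between the complex, quaternionic and Cayley cases. The constructions in \cite{CP1} and \cite{JPR1} are carried out in the first two.
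\end{remark}

The construction has three steps.
\begin{itemize}
\item[1.] We scale $g$ so that its Jacobi operator is $-\frac23I-2P$, where $P$ is an orthogonal projection, parallel along geodesics.
\item[2.] We show that the flow stays partially hyperbolic as long as the Jacobi operator is within $\frac67$ of $-2P$ and $P$ is nearly parallel.
\item[3.] By a $C^1$-small conformal change, we add $\frac34$ to the curvature of the planes tangent to a closed geodesic. Since $\frac34>\frac23$, this creates conjugate points. Up to small errors, every sectional curvature rises by an amount between $0$ and $\frac32$. Since $-\frac23+\frac32<\frac67$, step 2 applies.
\end{itemize}

The idea of deforming $g$ near a closed geodesic, and the cones we use, come from \cite{CP1}. There the metric is changed in adapted coordinates by products of bump functions of different widths. Cone invariance is estimated for geodesics parallel and almost parallel to the closed one. For the remaining geodesics the estimate is not available, and the loss is made up after they leave the tube. Expansion is then deduced from a symplectic argument \cite{Co}. Conformal deformations were proposed in \cite{CP2} and carried out in \cite{JPR1}, with the same division into cases. Our quadratic form belongs to the family introduced in \cite{CP2}, after Lewowicz \cite{Le} and Wojtkowski \cite{Wo}; in that paper too the transversal geodesics of the example are left to the argument of \cite{CP1}.

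What is new here is the identity (\ref{e.squares}), together with a deformation that stays within its range everywhere. It compares the growth of the form with a fixed exponential rate lying in the spectral gap, as is done in the theory of inertial manifolds (see \cite{CKZ}). The frames, the cases and the symplectic argument are then not needed.

Transitivity is deduced in \cite{CP1} from Eberlein's work \cite{Eb} on metrics without conjugate points, and that deduction applies to our boundary metrics just as it does to theirs. However, in the form given in \cite[Section 2.1]{CKW}, Eberlein's theory assumes that geodesic rays diverge, and it is noted there that this is not known to be automatic in dimension greater than two. We therefore give a direct proof. Its first step is Ma\~n\'e's device of moving along the strong unstable direction to avoid the deformed region \cite{Ma}, which is also used in \cite{JPR2}. Its last step follows the duality argument of \cite{Eb}.

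Section \ref{s.prelim} fixes notation. Section \ref{s.crit} proves the curvature criterion. Section \ref{s.ex} constructs the metrics and proves the first assertion of Theorem A. Section \ref{s.trans} proves transitivity, and Section \ref{s.further} closes with a question.

\section{Preliminaries}\label{s.prelim}

\subsection{Geodesic flows}

Let $(M^n,h)$ be compact, with unit tangent bundle $UM$ and geodesic flow $\phi_t$. The contact structure $S\subset T(UM)$ is an invariant complement to the flow direction, with fibers $S_v=v^\perp\oplus v^\perp$ and Sasaki norm $|(\xi,\eta)|^2=|\xi|^2+|\eta|^2$. On $S$,
$$d\phi_t(J(0),J'(0))=(J(t),J'(t)),\qquad J''=-R_{\phi_tv}J .$$
Here primes are covariant derivatives along the geodesic. The Jacobi operator $R_v$ is the symmetric operator on $v^\perp$ for which $\langle R_vw,w\rangle$ is the sectional curvature $K(v,w)$ whenever $|w|=1$. See \cite{Pa}.

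Besides the usual comparison theorems, we use three classical facts.
\begin{itemize}
\item[(F1)] In negative curvature the geodesic flow is Anosov and topologically mixing. The Anosov metrics form a $C^2$-open set \cite{An}.
\item[(F2)] An Anosov metric on a compact manifold has no conjugate points \cite{Kl}.
\item[(F3)] The metrics with conjugate points form a $C^2$-open set. Indeed, they are those for which the index form of some geodesic segment takes a negative value.
\end{itemize}

\subsection{Partial hyperbolicity}

\begin{definition}
The geodesic flow is \emph{partially hyperbolic} if $S$ is a sum $E^s\oplus E^c\oplus E^u$ of nonzero continuous invariant subbundles, and there are $C>0$ and $\lambda>\mu>0$ such that, for $t\ge0$,
$$\|d\phi_t|_{E^s}\|\le Ce^{-\lambda t},\qquad \|d\phi_{-t}|_{E^u}\|\le Ce^{-\lambda t},\qquad \|d\phi_{\pm t}|_{E^c}\|\le Ce^{\mu t}.$$
It is \emph{transitive} if for all nonempty open sets $O_1,O_2\subset UM$ there is $t>0$ with $\phi_tO_1\cap O_2\ne\emptyset$.
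\end{definition}

\section{A curvature bound which implies partial hyperbolicity}\label{s.crit}

\begin{proposition}\label{p.crit}
Let $(M^n,h)$ be compact. Let $P_v:v^\perp\to v^\perp$ be orthogonal projections of rank $k$, with $0<k<n-1$, depending smoothly on $v\in UM$. Suppose that along every geodesic
$$\|R+2P\|\le\tfrac67,\qquad \|P'\|\le\tfrac1{40}.$$
Then the geodesic flow is partially hyperbolic, with $\dim E^s=\dim E^u=k$. Moreover, there is an absolute constant $C$ such that, for $\zeta=(\xi,\eta)\in E^u$ and $t\ge0$,
\begin{equation}\label{e.Eu}
|d\phi_{-t}\zeta|\le Ce^{-t}|\zeta|,\qquad |P(\xi+\eta)|\ge|\zeta| .
\end{equation}
\end{proposition}

The proof uses the quadratic form on $S$ given by
$$Q(\xi,\eta)=|P(\xi+\eta)|^2-|\xi|^2-|\eta|^2 ,$$
which satisfies $|Q(\zeta)|\le|\zeta|^2$.

\subsection{The variation of the quadratic form}

\begin{lemma}\label{l.Q}
For every normal Jacobi field $J$, the function $Q=Q(J,J')$ satisfies
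$$Q'-2Q\ge\tfrac1{20}\big(|J|^2+|J'|^2\big).$$
\end{lemma}

\begin{proof}
Write $J=a+b$ and $J'=p+q$, where $a=PJ$ and $p=PJ'$. Then $J''=2a+e$ with $|e|\le\frac67|J|$. Put $\Delta=\langle P'(J+J'),J+J'\rangle$. We have
\begin{align}
Q&=2\langle a,p\rangle-|b|^2-|q|^2,\label{e.sign}\\
Q'&=\Delta+2\langle a+p,J'+J''\rangle-2\langle J,J'\rangle-2\langle J',J''\rangle\notag\\
&=\Delta+4|a|^2+2|p|^2-2\langle b,q\rangle+2\langle a-q,e\rangle.\notag
\end{align}
Since $a\perp q$, completing squares gives
\begin{equation}\label{e.squares}
Q'-2Q=\Delta+2|p-a|^2+|q-b|^2+|a-q+e|^2+|J|^2-|e|^2 .
\end{equation}
Therefore
$$Q'-2Q-\Delta\ \ge\ |J'-J|^2+\tfrac14|J|^2\ \ge\ \tfrac19\big(|J|^2+|J'|^2\big),$$
where the last step uses $|J'|^2\le5|J'-J|^2+\frac54|J|^2$. Finally $|\Delta|\le\frac1{20}(|J|^2+|J'|^2)$, and $\frac19-\frac1{20}>\frac1{20}$.
\end{proof}

\subsection{Proof of Proposition \ref{p.crit}}

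What remains is the standard passage from a monotone form to a splitting \cite{Le,Wo}. For $\zeta\in S$ put $\zeta_t=e^{-t}d\phi_t\zeta$. By Lemma \ref{l.Q},
\begin{equation}\label{e.mono}
\tfrac{d}{dt}Q(\zeta_t)\ge\tfrac1{20}|\zeta_t|^2\ge\tfrac1{20}|Q(\zeta_t)| .
\end{equation}
Define closed invariant subsets of $S$ by
$$E^u=\{\zeta: Q(\zeta_t)\ge0\text{ for all }t\},\qquad F=\{\zeta: Q(\zeta_t)\le0\text{ for all }t\}.$$
For $\zeta\in F$ and $t\ge0$, (\ref{e.mono}) gives
$$\tfrac1{20}\int_t^{t+1}|\zeta_s|^2\,ds\le|Q(\zeta_t)|\le e^{-t/20}|\zeta|^2 .$$
Since $\|R\|\le3$, the norm $|\zeta_s|$ changes by a bounded factor in unit time. So $|\zeta_t|\le Ce^{-t/40}|\zeta|$ with an absolute constant $C$. Conversely, if $\zeta_t\to0$ as $t\to+\infty$, then $Q(\zeta_t)$ increases to $0$, so $\zeta\in F$. Hence the fibers of $F$ are linear subspaces. The same argument applies to $E^u$ in negative time. Thus, for $t\ge0$,
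\begin{equation}\label{e.rates}
\|d\phi_t|_F\|\le Ce^{39t/40},\qquad\|d\phi_{-t}|_{E^u}\|\le Ce^{-41t/40}.
\end{equation}

Let $m=2n-2$. By (\ref{e.sign}), $Q$ has $k$ positive and $m-k$ negative squares. Take a negative subspace of dimension $m-k$ in $S_{\phi_tv}$ and pull it back to $S_v$. By monotonicity, any limit of these subspaces as $t\to+\infty$ lies in $F_v$. So $\dim F_v\ge m-k$, and likewise $\dim E^u_v\ge k$. By (\ref{e.mono}), $E^u_v\cap F_v=0$. Hence $S=E^u\oplus F$. The two summands are closed and have fibers of constant dimension, so they are continuous subbundles.

The isometry $v\mapsto-v$ of $UM$ conjugates $\phi_t$ to $\phi_{-t}$. It carries this splitting to a splitting $S=E^s\oplus F^*$ which satisfies (\ref{e.rates}) with time reversed. Vectors in $E^s$ have $\zeta_t\to0$, so $E^s\subset F$. Hence $F=E^s\oplus E^c$, where $E^c=F\cap F^*$ has dimension $m-2k>0$. This is partial hyperbolicity with $\lambda=\frac{41}{40}$ and $\mu=\frac{39}{40}$. The second inequality in (\ref{e.Eu}) says that $Q\ge0$ on $E^u$. \qed

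\section{The partially hyperbolic non-Anosov metrics}\label{s.ex}

\subsection{The symmetric metric and its neighbors}

From now on $(M,g)$ is as in Theorem A. Its universal cover is a complex, quaternionic or Cayley hyperbolic space of real dimension at least $4$, $8$ or $16$, respectively \cite{He}. The Jacobi operators of these spaces have two eigenvalues, in the ratio $4:1$. The more negative one has multiplicity $k=1$, $3$ or $7$, and $k<n-1$. Rescaling $g$, which affects none of our statements, we have
\begin{equation}\label{e.sym}
R^g_v=-\tfrac23I-2P_v ,
\end{equation}
where $P_v$ is the orthogonal projection onto that eigenspace $A_v$. Since the curvature tensor is parallel, $P'=0$.

The space $L_v=\mathbb Rv\oplus A_v$ depends smoothly on the line $\mathbb Rv$. For any metric $h$, let $P^h_v$ be the $h$-orthogonal projection of $v^{\perp_h}$ onto $L_v\cap v^{\perp_h}$. It has rank $k$, and it equals $P_v$ if $h$ is conformal to $g$.

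Let $\gamma$ be a shortest noncontractible closed curve in $(M,g)$; it is a simple closed geodesic. Let $\rho$ be the $g$-distance to $\gamma$.

\begin{definition}
For $\ep>0$, let $\mathcal M_\ep$ be the $C^2$-closed set of metrics $h$ such that
\begin{itemize}
\item[(a)] $\|h-g\|_{C^1}\le\ep$;
\item[(b)] $\|R^h_v+2P^h_v\|\le\frac67$ for every $h$-unit vector $v$;
\item[(c)] all sectional curvatures of $h$ are at most $-\frac12$ on $\{\rho\ge\ep\}$.
\end{itemize}
Let $\mathcal U_\ep$ be the $C^2$-open subset on which these inequalities are strict.
\end{definition}

Condition (c) is used only for transitivity.

\begin{lemma}\label{l.ph}
For small $\ep$, Proposition \ref{p.crit} applies to every $h\in\mathcal M_\ep$.
\end{lemma}

\begin{proof}
In coordinates, $P^h_v$ is a smooth function of $v$ and of the value of $h$ at the foot of $v$. So its covariant derivative along an $h$-geodesic is a continuous function of $v$ and of the $1$-jet of $h$. It vanishes when $h=g$. By compactness and (a), its norm is at most $\frac1{40}$ for small $\ep$.
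\end{proof}

\subsection{The deformation}

\begin{lemma}\label{l.def}
For every $\ep>0$, the set $\mathcal U_\ep$ contains a path from $g$ to a metric with conjugate points.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\sigma>0$ take the logarithmic cutoff $\psi(r)=\chi(\sigma\log(r/\sigma))$. It equals $1$ near $0$, vanishes for $r\ge\sigma$, and satisfies $r\psi'(r)=O(\sigma)$. Put
$$u=\frac34\int_\rho^\infty r\,\psi(r)\,dr,\qquad h_s=e^{2su}g\quad(0\le s\le1).$$
The function $u$ is supported in $\{\rho\le\sigma\}$. It is smooth, since near $\gamma$ it is a constant minus $\frac38\rho^2$. We have $\|u\|_{C^1}=O(\sigma)$ and
$$-\Hess u=\tfrac34\,\psi(\rho)\Hess(\rho^2/2)+\tfrac34\,\rho\,\psi'(\rho)\,d\rho^2 .$$
At points of $\gamma$, the form $\Hess(\rho^2/2)$ is the squared norm of the component normal to $\gamma$. So by smoothness, for all $g$-unit vectors $w$,
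\begin{equation}\label{e.hess}
-O(\sigma)\le-\Hess u(w,w)\le\tfrac34+O(\sigma).
\end{equation}
For $g$-orthonormal $v,w$, the formula for a conformal change \cite[1.159]{Be} and (\ref{e.sym}) give
\begin{equation}\label{e.conf}
e^{2su}K_{h_s}(v,w)=-\tfrac23-2|P_vw|^2-s\Hess u(v,v)-s\Hess u(w,w)+O(|du|^2).
\end{equation}
By (\ref{e.hess}), the number $K_{h_s}(v,w)+2|P_vw|^2$ lies within $O(\sigma)$ of $[-\frac23,\frac56]$. These numbers are the values of the quadratic form of $R^{h_s}+2P^{h_s}$ on $h_s$-unit vectors. So (b) holds strictly for small $\sigma$. So do (a) and (c), and thus $h_s\in\mathcal U_\ep$.

Along $\gamma$ we have $du=0$. Hence $\gamma$ is a geodesic of $h_1$, with the same parallel transport as for $g$, and $u$ is constant on it. By (\ref{e.conf}), the Jacobi operator of $h_1$ along $\gamma$ is $e^{-2u}(\frac1{12}I-2P)$. Let $W\ne0$ be a parallel normal field with $PW=0$, and let $\omega^2=e^{-2u}/12$. Then $\sin(\omega t)W(t)$ is a Jacobi field, so $h_1$ has conjugate points.
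\end{proof}

\subsection{The open set of examples}\label{s.open}

Take $\mathcal U=\mathcal U_\ep$ with $\ep$ small. Lemmas \ref{l.ph} and \ref{l.def} give items i and ii of Theorem B. The metrics in $\mathcal U$ with conjugate points form a nonempty set, which is open by (F3). Their flows are partially hyperbolic, and not Anosov by (F2). This proves the first assertion of Theorem A.

The path $h_s$ starts at an Anosov metric and ends at a non-Anosov one. So it meets the boundary of the set of Anosov metrics. Since that set is open, the metrics where it does so are not Anosov.

\section{Transitivity}\label{s.trans}

In this section $h\in\mathcal M_\ep$, and $\phi_t$, $UM$, $E^u$ refer to $h$. The distance $d$ refers to $g$ on the universal cover $\widetilde M$, and to the Sasaki metric of $g$ on $TM$. We write $[x,y]$ for the $g$-segment from $x$ to $y$ in $\widetilde M$, and $\Gamma\subset TM$ for the set of $g$-unit vectors tangent to $\gamma$.

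As $\ep\to0$, condition (a) makes the connection of $h$, its Sasaki metric and $P^h$ converge uniformly to those of $g$. The same holds for its geodesic flow on bounded time intervals. We take $\ep$ so small that lengths for $h$ and for $g$ differ by a factor of at most $2$. The constants $\delta$, $T$, $\beta$ below do not depend on $h$ or $\ep$.

\subsection{Orbits which stay away from $\gamma$}

\begin{lemma}\label{l.escape}
There is $\delta>0$ such that, for small $\ep$, every $v\in UM$ is joined to a vector at distance at least $2\delta$ from $\Gamma$ by a $C^1$ curve tangent to $E^u$ of length at most $1$.
\end{lemma}

\begin{proof}
Otherwise there are $h_j\in\mathcal M_{1/j}$ and vectors $v_j$ such that all such curves from $v_j$ stay within $1/j$ of $\Gamma$. We may assume $v_j\to v_0\in\Gamma$. Fix a unit vector $w\in A_{v_0}$. The covector $(\xi,\eta)\mapsto\langle\xi+\eta,w\rangle$ at $v_0$ annihilates the tangent $(v_0,0)$ to $\Gamma$. So it is the differential of a smooth function $\ell$, defined near $v_0$ in $TM$ and vanishing on $\Gamma$.

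By (\ref{e.Eu}), the map $(\xi,\eta)\mapsto P^h_v(\xi+\eta)$ is an isomorphism from $E^u_v$ onto the range of $P^h_v$, and its inverse has norm at most $1$. Hence, on a fixed ball around $v_0$ and for all large $j$, we have $\|d\ell|_{E^u}\|\ge\frac12$. The normalized projection of the gradient of $\ell$ to $E^u$ is a continuous vector field there. By Peano's theorem it has an integral curve from $v_j$ of a fixed length $\tau\in(0,1]$. Along this curve $\ell$ increases by at least $\tau/2$. This is impossible for large $j$, since the curve stays within $1/j$ of $\Gamma$.
\end{proof}

With $C$ as in (\ref{e.Eu}), fix $T>0$ such that $2C\sum_{i\ge1}e^{-iT}<\delta$. Call $v\in UM$ \emph{free} if $d(\phi_{iT}v,\Gamma)\ge\delta$ for all integers $i\ge0$. A \emph{free ray} is a lift to $\widetilde M$ of the $h$-geodesic ray of a free vector.

\begin{lemma}\label{l.free}
For small $\ep$ and every nonempty open $O\subset UM$, some $\phi_tO$ with $t>0$ contains a free vector.
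\end{lemma}

\begin{proof}
Take $v\in O$ and $t>0$. Apply Lemma \ref{l.escape} to $\phi_tv$ to get $v_0$, and inductively to $\phi_Tv_{i-1}$ to get $v_i$. By (\ref{e.Eu}),
$$d(\phi_{-s}v_i,\phi_{T-s}v_{i-1})\le2Ce^{-s}\qquad(s\ge0).$$
Summing these estimates shows that $\phi_{-iT}v_i$ converges to a vector $v_\infty$, and that $d(\phi_{iT}v_\infty,v_i)<\delta$ for all $i$. So $v_\infty$ is free. In the same way, $d(\phi_{-t}v_\infty,v)\le(2C+\delta)e^{-t}$. Thus $\phi_{-t}v_\infty\in O$ if $t$ was chosen large.
\end{proof}

\subsection{Geodesics near a free ray}

We first recall why $h$-geodesics follow $g$-geodesics.

\begin{lemma}\label{l.shadow}
Given $\beta>0$, the following holds for small $\ep$. Every $h$-geodesic segment in $\widetilde M$ from $x$ to $y$ has length at most $2d(x,y)$, and is at Hausdorff distance at most $\beta$ from $[x,y]$.
\end{lemma}

\begin{proof}
Parametrize the segment by $g$-arclength. Its $g$-acceleration is at most $\kappa=O(\ep)$. We use Hessian comparison with curvature $-\frac14$.

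The distance $f$ from $x$ satisfies $f'(0)=1$ and $f''\ge\frac12(1-f'^2)-\kappa$. So $f'$ never falls to $\frac34$. This gives the length bound. It also shows, when applied from both ends, that the segment stays within $d(x,y)$ of $x$ and of $y$. Hence its nearest point projection to the $g$-line through $x$ and $y$ lies in $[x,y]$, and by continuity it covers $[x,y]$.

Now let $f$ be the distance to that line. At a positive maximum of $f$ we have $0\ge f''\ge\frac12\tanh(f/2)-\kappa$. So $f\le\beta$ for small $\ep$.
\end{proof}

\begin{lemma}\label{l.growth}
There is $\beta>0$ such that the following holds for small $\ep$. Let $c:[0,L]\to\widetilde M$ be a unit speed $h$-geodesic lying within $4\beta$ of a free ray. Let $J$ be a normal Jacobi field along $c$ with $J(0)=0$ and $|J'(0)|=1$. Then $J$ has no other zero, and $|J(t)|\ge\frac12e^{t/4}$ for $1\le t\le L$.
\end{lemma}

\begin{proof}
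We claim that, for small $\beta$ and $\ep$, each unit subarc of $c$ spends time at most $\frac17$ over $\{\rho<\ep\}$. Otherwise take counterexamples with $\beta,\ep\to0$. After applying deck transformations, a subsequence of the subarcs converges to a unit $g$-geodesic arc. This arc lies over $\gamma$ for a set of times of measure at least $\frac17$, so it is part of a lift of $\gamma$. The free rays pass closer and closer to its two endpoints. Their pieces between these passages have bounded length, by Lemma \ref{l.shadow}, so they converge to the same arc. Thus the free orbits come arbitrarily close to $\Gamma$. Since $\Gamma$ is invariant under the flow of $g$, they also do so at the next multiple of $T$. This contradiction proves the claim.

By (b), $K_h<1$. So Rauch's theorem gives $|J(t)|\ge\sin t$ for $t\le1$, and we may assume $L\ge1$. Let $I(t)$ be $1$ when $c(t)$ lies over $\{\rho<\ep\}$, and $0$ otherwise. As long as $J\neq0$, the Jacobi equation and (c) show that $y=(\log|J|)'$ satisfies
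$$y'\ge-K_h(c',J)-y^2\ge\tfrac12-y^2-\tfrac32I,\qquad y(0^+)=+\infty .$$
Suppose that $y$ reaches $\frac14$. Then on some interval, of length $l$, it passes from $\frac12$ to $\frac14$ while staying between these values. Integrating over that interval and using the claim gives $-\frac14\ge\frac l4-\frac3{14}(l+1)$, which is false. So $y>\frac14$ throughout, and $|J(t)|\ge e^{(t-1)/4}\sin1\ge\frac12e^{t/4}$ for $t\ge1$.
\end{proof}

Fix this $\beta$, and take $\ep$ small enough for all the preceding lemmas. By Lemma \ref{l.shadow} and a passage to the limit, every $h$-ray from $x$ is within Hausdorff distance $\beta$ of a $g$-ray $[x,z)$, where $z$ is a point at infinity of $(\widetilde M,g)$. We call $z$ its endpoint.

\begin{lemma}\label{l.conv}
Consider a free ray from $x$, with initial vector $v$ and endpoint $z$. Let $c_j$ be unit speed $h$-geodesic segments from $x$ to points $x_j\to z$. Then $c_j'(0)\to v$.
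\end{lemma}

\begin{proof}
Let $N$ be the open $2\beta$-neighborhood of $[x,z)$, which is $g$-convex. By Lemma \ref{l.shadow}, every $h$-geodesic from $x$ to a point of $N$ lies within $4\beta$ of the free ray. So by Lemma \ref{l.growth} the exponential map of $h$,
$$\exp_x:\exp_x^{-1}(N)\to N,$$
is a local diffeomorphism. The length bound in Lemma \ref{l.shadow} shows that it is proper, hence a covering, and that $x$ has only one preimage. So it is a diffeomorphism.

Thus each $p\in N\setminus\{x\}$ is the end of exactly one $h$-geodesic from $x$. Let $\theta(p)$ be its unit initial vector. By Lemma \ref{l.growth} and the Gauss lemma, $\|d\theta_p\|\to0$ as $d(x,p)\to\infty$.

For $q\in[x,z)$ far from $x$, consider the open ball $B(q,2\beta)\subset N$. The free ray meets this ball. So does $c_j$ for large $j$, by Lemma \ref{l.shadow}, because $[x,x_j]$ converges to $[x,z)$. Hence $\theta$ takes both values $v$ and $c_j'(0)$ on the ball. The oscillation of $\theta$ on the ball tends to $0$ as $q\to z$, and the lemma follows.
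\end{proof}

\subsection{End of the proofs of Theorems A and B and Corollary C}

Let $O_1,O_2\subset UM$ be nonempty open sets. To connect them by an orbit, we may replace $O_1$ by a forward image and $O_2$ by a backward image. So by Lemma \ref{l.free} we may assume that there are free vectors $v\in O_1$ and $w\in-O_2$. Lift their rays to $\widetilde M$, with initial points $x,y$ and endpoints $z,z'$.

The geodesic flow of $g$ is mixing. So there are arbitrarily long $g$-geodesics in $M$ whose initial vectors approach the direction of $[x,z)$, and whose reversed final vectors approach the direction of $[y,z')$. Lifting them gives deck transformations $\alpha_j$ with
$$\alpha_jy\to z,\qquad\alpha_j^{-1}x\to z'.$$
Let $c_j$ be an $h$-geodesic from $x$ to $\alpha_jy$. Apply Lemma \ref{l.conv} to $c_j$, and to $\alpha_j^{-1}c_j$ traversed backwards. It shows that the projection of $c_j$ to $M$ has initial vector tending to $v$ and final vector tending to $-w$. For large $j$, this is an orbit from $O_1$ to $O_2$.

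Thus, for small $\ep$, every metric in $\mathcal M_\ep$ has a transitive geodesic flow. Since $\mathcal M_\ep$ contains the closure of $\mathcal U_\ep$, this is item iii of Theorem B. Together with Section \ref{s.open}, it gives the second assertion of Theorem A and Corollary C. \qed

\section{A further question}\label{s.further}

Partially hyperbolic non-Anosov geodesic flows which are ergodic for the Liouville measure are constructed in \cite{JPR1}, in nonpositive curvature. The metric $h_1$ of Lemma \ref{l.def} is of a different kind: it has a closed geodesic whose central direction is elliptic.

\begin{question}
For small $\ep$, is the Liouville measure ergodic for every metric in $\mathcal U_\ep$?
\end{question}

\end{document}
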